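\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\bL}{\mathbb L}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\wt}{\widetilde}
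\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[The slice spectral sequence in finite Krull dimension]{The slice spectral sequence for schemes of finite Krull dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the slice spectral sequence for motivic cobordism converges on every quasi-compact quasi-separated scheme of finite Krull dimension, once the positive residue characteristics are inverted. Convergence was known for schemes of finite valuative dimension. The convergence is strong in positive characteristic, and also with torsion coefficients. For integral coefficients in characteristic zero, we determine exactly when it is strong, and we construct a one-dimensional local ring for which it is not.

The main step is a vanishing theorem in weights at least the Krull dimension, which we deduce from a Mayer--Vietoris theorem for Galois cohomology.
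\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

Voevodsky's slice filtration \cite{V1} gives a spectral sequence from the motivic cohomology of a scheme $X$ to its motivic cobordism. With coefficients in an abelian group $\Lambda$, and with $\bL=\oplus_{b\le 0}\bL^b$ the Lazard ring, it has the form
\begin{equation}\label{eq:ss}
E_2^{a,b}=H^{a-b}(X,\Lambda(n-b))\otimes_\Z\bL^b\Rightarrow \MGL^{a+b,n}(X,\Lambda).
\end{equation}
For smooth schemes over a field, it is due to Hopkins--Morel and Hoyois \cite{Ho}. Krishna and Pelaez \cite[Thm.~1.1]{KP} constructed it, and proved its strong convergence, for separated schemes of finite type over a field with resolution of singularities. In characteristic $p$, they obtained a weaker form of convergence for $\Lambda=\Z[1/p]$.

The construction of \eqref{eq:ss} is now settled for all quasi-compact quasi-separated (qcqs) schemes. Bachmann--Elmanto--Morrow \cite{BEM} identified the zero slice of the sphere over any base, and Bachmann--Hopkins \cite{BH} proved the integral Hopkins--Morel isomorphism. Together with the connectivity theorem of Bouis--Kundu \cite{BK}, these results give strong convergence when $X$ has finite \emph{valuative} dimension (see Proposition~\ref{prop:val}).

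The valuative dimension enters because both sides of \eqref{eq:ss} satisfy $cdh$-descent, and the known estimates use the dimensions of all blow-ups of $X$. These can be unbounded even when $X$ is local of dimension one. Our main result requires only the Krull dimension to be finite.

\begin{thm}\label{thm:main}
Let $X$ be a qcqs scheme of finite Krull dimension $d$. Let $\Lambda$ be an abelian group on which every positive residue characteristic of $X$ acts invertibly, and let $n\in\Z$.
\begin{enumerate}
\item The spectral sequence \eqref{eq:ss} converges. More precisely, the slice filtration $\Fil^\bullet$ on the abutment is exhaustive and separated, and $E_r^{a,b}=\Fil^{-b}/\Fil^{1-b}$ for all $r$ beyond a bound depending only on $d,n,a,b$.
\item If $\Lambda$ is torsion, or if $X$ is an $\F_p$-scheme, it converges strongly, and
\[
\Fil^s\MGL^{m,n}(X,\Lambda)=0\quad\text{for } s\ge\max(d-n,\ d+n-m+1).
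\]
\item If $\Lambda$ is not torsion, it converges strongly if and only if, for each $c\in\Z$, one has $H^{2j+c}(X,\Q(j))=0$ for $j\gg0$.
\end{enumerate}
If $X$ is a perfect $\F_p$-scheme, the conclusion of {\rm(2)} holds for every abelian group $\Lambda$.
\end{thm}

In characteristic zero, one can thus take $\Lambda=\Z$. Theorem~\ref{thm:main} is a consequence of the following vanishing theorem, whose last assertion extends the comparison theorem of \cite{KP}.

\begin{thm}\label{thm:van}
Let $X$ and $\Lambda$ be as in Theorem~\ref{thm:main}{\rm(2)}, and let $n\ge d$. Then
\[
\MGL^{m,n}(X,\Lambda)=0=H^m(X,\Lambda(n))\quad\text{for } m>n+d,
\]
and the edge map $\MGL^{n+d,n}(X,\Lambda)\to H^{n+d}(X,\Lambda(n))$ is an isomorphism.
\end{thm}

One would like to have strong convergence for all $\Lambda$. This is false, already in dimension one.

\begin{thm}\label{thm:ex}
There is a reduced local $\C$-scheme $X$ of Krull dimension one such that $H^{2j+1}(X,\Q(j))\neq0$ for every $j\ge1$. For this scheme, \eqref{eq:ss} converges strongly if and only if $\Lambda$ is torsion.
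\end{thm}

These results settle the convergence problem in finite Krull dimension in characteristic zero. We do not settle the $p$-primary part of the problem for imperfect schemes of infinite valuative dimension on which $p$ is not invertible.

We end this section with an outline of the proof. A minimal counterexample to Theorem~\ref{thm:van} comes from the punctured tubular neighbourhood of a divisor $t=0$. The cohomology of this neighbourhood depends only on the $t$-adic completion (\S\ref{sec:prelim}). A Baire category argument then lets us assume that the complement of the divisor is regular of dimension less than $d$ (\S\ref{sec:ss}). In that situation we prove a rigidity theorem (\S\ref{sec:rig}), which purity reduces to a Mayer--Vietoris theorem for Galois cohomology (\S\ref{sec:gal}). The closest precedent for the latter is the theorem of Harbater--Hartmann--Krashen \cite{HHK} for curves over complete discretely valued fields, which also relies on the norm residue isomorphism.

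\section{Motivic spectra on arbitrary schemes}\label{sec:prelim}

\subsection{Notations and known results}
All schemes are qcqs, and dimension means Krull dimension unless we say otherwise. A spectrum is \emph{$c$-connective} if $\pi_i=0$ for $i<c$. A presheaf is \emph{finitary} if it takes cofiltered limits of schemes with affine transition maps to colimits. We use the terminology of \cite{Bo} for spectral sequences.

For a motivic spectrum $E$ over $\Z$, let $E(X)$ be the spectrum of maps from $\mathbf 1_X$ to the pull-back $E_X$. We put
\[
M_n=\Sigma^{2n,n}\MGL,\qquad M_n^s=\Sigma^{2n,n}f_s\MGL,\qquad H_n=\Sigma^{2n,n}H\Z .
\]
Thus $\MGL^{m,n}(X,\Lambda)=\pi_{2n-m}(M_n(X)\wedge S\Lambda)$, where $S\Lambda$ is the Moore spectrum, and similarly for motivic cohomology. We use the following results.

\smallskip
(A) The presheaf $E(-)$ is finitary and $\A^1$-invariant, and it satisfies $cdh$-descent and Milnor excision \cite{Ci,EHIK}. The last property says that the fibre $E(R,I)$ of $E(R)\to E(R/I)$ is unchanged by a ring map which takes $I$ bijectively onto an ideal.

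\smallskip
(B) On a spectral space of finite dimension, a sheaf of spectra whose stalk at each point $x$ is $(c+\dim\overline{\{x\}})$-connective has $c$-connective global sections. In particular, a sheaf with zero stalks is zero. The same holds for Nisnevich sheaves on a scheme of finite dimension \cite[Thms.~3.14, 3.30]{CM}.

\smallskip
(C) One has $s_a\MGL=H_a\otimes\bL^{-a}$, and $M_n^s$ is a colimit of spectra $M_{n+a}$ with $a\ge s$; see \cite[\S7]{BH} and the proof of \cite[Thm.~4.7]{Sp1}. Moreover $H\Z_X=s_0\mathbf 1_X$ for every $X$ \cite[\S1.2]{BEM}, so the slice tower of $\MGL$ pulls back to that of $\MGL_X$. Rationally, $\MGL$ and $\KGL$ are the direct sums of their slices \cite{NSO,Ri}.

\smallskip
(D) Let $\ell$ be a prime, and let $\sO$ be $\Z[1/\ell]$ or $\F_p$ with $p\ne\ell$. On $\sO$-algebras there is a natural map $\tau^{\le j}R\Gamma_{\et}(-,\mu_\ell^{\otimes j})[2j]\to H_j/\ell$. It is an equivalence on henselian valuation rings, and on henselian local rings which are ind-smooth over $\sO$ \cite{V2,Ge}, \cite[Thm.~1.1]{BEM}. Hence $H_j(O,\fm)/\ell=0$ for such a local ring $(O,\fm)$. For a field, $H^j_{\et}(-,\mu_\ell^{\otimes j})$ is generated by symbols \cite{V2}.

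\smallskip
(E) Let $(O,\fm)$ be a regular local ring of dimension $c$ which is ind-smooth over $\sO$. For ind-\'etale $O$-algebras $B$, there is a natural fibre sequence
\[
H_{j-c}(B/\fm B)\to H_j(B)\to H_j(\Spec B\setminus V(\fm B)).
\]
Indeed, choose regular parameters of $O$, including the residue characteristic if $O$ has mixed characteristic. The other parameters make $O$ ind-smooth over an affine space over $\sO$. The sequence then follows, by smooth base change and continuity, from homotopy purity for the origin and from purity for the closed points of $\Spec\Z$ \cite[Thm.~7.4]{Sp2}.

\smallskip
We record the known case of our problem.

\begin{prop}\label{prop:val}
If $X$ has valuative dimension at most $e$ and $n\ge0$, then $H_n(X)$ and $M_n(X)$ are $(n-e)$-connective. Hence $M_n^s(X)$ is $(n+s-e)$-connective whenever $n+s\ge0$.
\end{prop}
\begin{proof}
For $H_n$, this follows from \cite[Thm.~1.1(1)]{BEM}. By the stable connectivity theorem \cite[\S3]{BK}, the Nisnevich stalks of $M_n$ on $X$ are $(n-e)$-connective. By (B) and (C), $M_n^s(X)$ is then $(n+s-2e)$-connective. So the bound for the slices implies the bound for $M_n(X)$. The last assertion follows from (C).
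\end{proof}

\subsection{Punctured tubular neighbourhoods}
Let $t$ be a function on $X$. Let $E(X,t)$ be the fibre of $E(X)\to E(X/t)$, and let $\Psi(X)=\Psi_E(X,t)$ be the cofibre of $E(X,t)\to E(X[1/t])$. We get a fibre sequence
\begin{equation}\label{eq:glue}
E(X)\to E(X/t)\oplus E(X[1/t])\to\Psi(X).
\end{equation}
By (A), $\Psi$ is a finitary, $\A^1$-invariant Zariski sheaf. We write $R^h$ for the henselization of a ring $R$ along $t$. Part (3) of the next lemma should be compared with the rigid analytic description of nearby cycles in \cite{AGV}.

\begin{lem}\label{lem:psi}
The functor $\Psi$ takes the following maps to equivalences.
\begin{enumerate}
\item A projective morphism $X'\to X$ which is an isomorphism over $X[1/t]$. In this case also $E(X,t)\simeq E(X',t)$.
\item A map $R\to R/J$, where $t$ acts bijectively on the ideal $J$.
\item A map $R\to R'$ of $t$-torsion-free rings with $R/t\cong R'/t$.
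\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from $cdh$-descent, after writing $X'$ as a limit of finitely presented morphisms of the same kind. In (2), we have $J\subset tR$, and $E(R,J)\simeq E(R[1/t],J)$ by Milnor excision.

In (3), we have $R/t^m\cong R'/t^m$ for all $m$. Take a variable $T_x$ for each $x\in R'$, and define $\psi\colon R[1/t][T_x]_x\to R'[1/t]$ by $\psi(T_x)=x$. Put $R''=\psi^{-1}(R')$. The surjection $R''\to R'$ is of type (2). Choose $x_m\in R$ congruent to $x$ modulo $t^m$. The polynomial rings $R[(T_x-x_m)/t^m]_x$ form an increasing sequence of subrings of $R''$.

We claim that their union is $R''$. Let $G\in R''$, and suppose that $t^mG$ has coefficients in $R$. By Taylor expansion, $G-G((x_m)_x)$ lies in the $m$-th subring. The constant $G((x_m)_x)\in R[1/t]$ therefore maps into $R'$, and so it lies in $R$. This proves the claim. Since $\Psi$ is finitary and $\A^1$-invariant, $\Psi(R)\simeq\Psi(R'')$.
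\end{proof}

\section{A descent theorem for Galois cohomology}\label{sec:gal}

Let $R$ be a domain with fraction field $F$ which is henselian along an element $t\ne0$. Let $\ell$ be a prime invertible in $R$. For a finitely generated $R$-subalgebra $R'\subset F$, we put $F_{R'}=R'^h\otimes_{R'}F$. This is an ind-\'etale $F$-algebra.

\begin{thm}\label{thm:gal}
Let $w\ge1$. Assume that every valuation ring of $F$ containing $R[1/t]$ has rational rank less than $w$. Then for every $f\in F^\times$, the map
\[
H^w(F_{R[f]},\mu_\ell^{\otimes w})\oplus H^w(F_{R[1/f]},\mu_\ell^{\otimes w})\to H^w(F_{R[f,1/f]},\mu_\ell^{\otimes w})
\]
is surjective, and $H_w/\ell$ takes the square formed by $F$ and these three rings to a cartesian square.
\end{thm}

\subsection{Decomposing a symbol along cones}
For $y\in(F^\times)^w$ and $m\in\Z^w$, let $y^m$ be the corresponding monomial. For a basis $B=(m_1,\dots,m_w)$ of $\Z^w$ with all $y^{m_i}\neq1$, we put
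\[
[B]=\det(B)\,\{1-y^{m_1},\dots,1-y^{m_w}\}\in K^M_w(F).
\]
This does not depend on the order of $B$. The additivity of such symbols under subdivision of cones is well known; it underlies the cocycle of Sharifi--Venkatesh \cite{SV}. We combine it with the classical algorithm of Perron transforms.

\begin{lem}\label{lem:cones}
Let $\sA\subset\Z^w\setminus\{0\}$ be finite. There are bases $B_1,\dots,B_r$ of $\Z^w$, and a finite set $\sN\subset\Z^w\setminus\{0\}$ containing them, with the following properties.
\begin{enumerate}
\item In each basis $B_a$, the coordinates of each element of $\sA$ are all $\ge0$ or all $\le0$.
\item If $y^m\ne1$ for all $m\in\sN$, then $\{-y_1,\dots,-y_w\}=\sum_a[B_a]$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $-y_i=(1-y_i)/(1-y_i^{-1})$. So (2) holds for the $2^w$ bases obtained from the standard one by changing signs. For distinct $x,z\in F\setminus\{0,1\}$, the Steinberg relation for $(1-z)/(1-x)$ expands to
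\[
\{1-x,1-z\}=\{1-x,1-z/x\}+\{1-x/z,1-z\}.
\]
Hence (2) is preserved, after enlarging $\sN$, when we replace a basis $(m_1,m_2,\dots)$ by the two bases $(m_1,m_2-m_1,\dots)$ and $(m_1-m_2,m_2,\dots)$. Coordinates $(c_1,c_2,\dots)$ then become $(c_1+c_2,c_2,\dots)$ and $(c_1,c_1+c_2,\dots)$. In particular, coordinates of one sign keep this property.

Suppose that a vector has coordinates of both signs. Order the basis so that $c_1$ is the largest coordinate and $c_2$ the smallest. Then $c_2<c_1+c_2<c_1$. In each new basis, either the difference between the extreme coordinates drops, or it is unchanged and the number of extreme coordinates drops. So the process terminates. We apply it to the elements of $\sA$ in turn.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gal}}
Let $\sV$ be the spectral space of valuations $v$ of $F$, written additively, with $v(R)\ge0$ and $v(t)>0$. The sets $\sV(R')=\{v\in\sV: v(R')\ge0\}$ form a basis of quasi-compact opens.

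\smallskip
\emph{Step 1: \'etale descent.} We recall a construction of Fujiwara and Gabber (cf.\ \cite{Fu}). The space $\sV$ is the limit of the schemes $Y/t$, where $Y$ runs through the integral projective birational $R$-schemes. Let $\eta$ be the generic point of $Y$, and restrict $R\eta_*\mu_\ell^{\otimes i}$ to $Y/t$. By proper base change, these complexes are compatible with push-forward as $Y$ varies. By Gabber's affine base change theorem \cite{Ga}, their cohomology on an affine chart $\Spec R'/t$ is that of $F_{R'}$. So they define sheaves of complexes $\sE(i)$ on $\sV$, with cup products, such that
\[
R\Gamma(\sV(R'),\sE(i))=R\Gamma_{\et}(F_{R'},\mu_\ell^{\otimes i}).
\]
The sheaf $\mathcal H^0\sE(0)$ is the constant sheaf $\Z/\ell$, because the henselization along $t$ of the ring of a valuation $v\in\sV$ is a domain. We also note that
\begin{equation}\label{eq:hensel}
\text{the Kummer class of a nonzero } u\in1+tR' \text{ vanishes on } \sV(R'),
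\end{equation}
by Hensel's lemma.

The opens $\{v(f)\ge0\}$ and $\{v(f)\le0\}$ cover $\sV$ and meet in $W=\{v(f)=0\}$. So the square in the theorem is cartesian for \'etale cohomology. By (D), both assertions amount to the vanishing of the boundary map
\[
\partial\colon H^w(F_{R[f,1/f]},\mu_\ell^{\otimes w})\to H^{w+1}(F,\mu_\ell^{\otimes w}).
\]

\emph{Step 2: reduction to a global symbol.} A class $\beta$ in the source comes from a class $\beta'$ on a finite \'etale $F$-algebra $F'$ mapping to $F_{R[f,1/f]}$. The graph of this map is given by an idempotent $\epsilon\in F'\otimes_FF_{R[f,1/f]}$, and $\beta=\mathrm{Tr}_{F'/F}(\epsilon\beta')$. The trace commutes with $\partial$.

Each factor of $F'$ is the fraction field of a finite $R$-algebra. This algebra satisfies the hypotheses of the theorem, and its square is the base change of the given one. Since $\beta'$ is a sum of symbols, it suffices to prove the following. If $\epsilon\colon W\to\Z/\ell$ is locally constant and $\chi=\partial\epsilon\in H^1(F,\Z/\ell)$, then
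\begin{equation}\label{eq:goal}
\chi\cup\{g_1,\dots,g_w\}=0\quad\text{for all } g\in(F^\times)^w.
\end{equation}

Let $v\in\sV$ have valuation ring $V$. Since $V[1/t]$ has rational rank less than $w$, some monomial $g^m$ with $m\ne0$ is a unit in $V[1/t]$. As $\sV$ is quasi-compact, there are a finite set $\sA\subset\Z^w\setminus\{0\}$ and an integer $C\ge1$ such that
\begin{equation}\label{eq:bounded}
\text{for each } v\in\sV \text{ there is } m\in\sA \text{ with } |v(g^m)|\le Cv(t).
\end{equation}
We fix $B_1,\dots,B_r$ and $\sN$ as in Lemma~\ref{lem:cones}.

\smallskip
\emph{Step 3: moving the wall $W$.} Every $v\in\sV$ has a largest generization $v^\flat$ in $\sV$, whose ring is the localization of $V$ at $\sqrt{tV}$. The closure of a quasi-compact open $U\subset\sV$ is therefore $\{v:v^\flat\in U\}$. It follows that $v\mapsto\epsilon(v^\flat)$ is a locally constant extension of $\epsilon$ to
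\[
\overline W=\bigcap_{N\ge1}\{v\in\sV:|v(f^N)|\le v(t)\}.
\]
This is a decreasing intersection of quasi-compact opens, so $\epsilon$ extends to one of them. Hence there is a positive power $h$ of $f$ such that $\epsilon$ extends to $\{0\le v(h)\le(2r+2)v(t)\}$. Put
\[
W_a=\{v\in\sV:v(h)=2a\,v(t)\},\qquad 0\le a\le r+1.
\]
The cover by $\{v(h)\ge2a\,v(t)\}$ and $\{v(h)\le2a\,v(t)\}$ refines the cover by $\{v(h)\ge0\}$ and $\{v(h)\le(2r+2)v(t)\}$, and for $a=0$ it is the original cover. So $\chi$ is the boundary of $\epsilon|_{W_a}$ for every $a$. We conclude that
\begin{equation}\label{eq:wall}
\chi\cup\gamma=0\quad\text{whenever } \gamma\in H^i(F,\mu_\ell^{\otimes i}) \text{ vanishes on some } W_a.
\end{equation}
In particular, we may assume that all $W_a$ are nonempty.

\smallskip
\emph{Step 4: translating the symbol.} Choose vectors $q_0,\dots,q_{r+1}\in\Z^w$ as follows. Put $q_0=0$. For $1\le a\le r$, define $q_a$ by $\langle m,q_a\rangle=C+1$ for all $m\in B_a$. Finally, fix $v_*\in W_{r+1}$, and choose $q_{r+1}$ such that $v_*(g^m)+\langle m,q_{r+1}\rangle v_*(t)\ne0$ for all $m\in\sN$. This excludes only finitely many affine hyperplanes.

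Fix an integer $\nu>2\max|q_{a,i}|$. For odd $k$, put $\sigma_k=(1+(t^k/h)^\nu)^{-1}$. On $W_a$, the element $\sigma_k$ is congruent modulo $t^\nu$ to $1$ if $k>2a$, and to $0$ if $k<2a$. Hence the elements
\[
\lambda_i=\sum_{a=0}^{r+1}t^{q_{a,i}}(\sigma_{2a+1}-\sigma_{2a-1})\in F
\]
satisfy $\lambda_it^{-q_{a,i}}\equiv1$ modulo $t$ on $W_a$. Put $y_i=-\lambda_ig_i$. Then
\begin{equation}\label{eq:ym}
v(y^m)=v(g^m)+\langle m,q_a\rangle v(t)\quad\text{for } v\in W_a.
\end{equation}
In particular, $y^m\ne1$ for $m\in\sN$. By \eqref{eq:hensel}, the class of $\lambda_i$ vanishes on $W_0$. So \eqref{eq:wall} and Lemma~\ref{lem:cones} give
\[
\chi\cup\{g_1,\dots,g_w\}=\chi\cup\{-y_1,\dots,-y_w\}=\sum_{a=1}^r\chi\cup[B_a].
\]

It remains to show that $[B_a]$ vanishes on $W_a$. We claim that the opens $\{v(y^m)\ge v(t)\}$, for $m\in B_a$, cover $W_a$. If $v\in W_a$ lies in none of them, then $v(g^m)<-Cv(t)$ for all $m\in B_a$, by \eqref{eq:ym}. By Lemma~\ref{lem:cones}(1), we get $|v(g^m)|>Cv(t)$ for all $m\in\sA$, contradicting \eqref{eq:bounded}. This proves the claim.

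By \eqref{eq:hensel}, the class of $1-y^m$ vanishes on the open indexed by $m$. Since these opens cover $W_a$, the product of the $w$ classes vanishes on $W_a$. Now \eqref{eq:wall} gives \eqref{eq:goal}. \qed

\section{A rigidity theorem for motivic cobordism}\label{sec:rig}

Let $\sO$ be $\Z[1/\ell]$, or $\F_p$ with $p\ne\ell$.

\begin{defn}
Let $P$ be an $\sO$-algebra and let $t\in P$ be a non-zero-divisor. We say that $(P,t)$ is \emph{$e$-regular} if $P[1/t]$ is ind-smooth over $\sO$, and the local rings of $P^h[1/t]$ are noetherian and regular of dimension at most $e$.
\end{defn}

We impose no condition on the singularities or the dimension of $P/t$.

\begin{thm}\label{thm:rig}
Let $(P,t)$ be $e$-regular and let $n>e$.
\begin{enumerate}
\item If $E=M_n/\ell$, then $E(P^h,t)=0$.
\item If $\sO=\F_p$ and $E=M_n[1/p]$, then $E(P^h,t)$ is $n$-connective.
\end{enumerate}
In both cases, $\Psi_E(P,t)$ is $(n-e)$-connective.
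\end{thm}

\subsection{Admissible blow-ups}
Let $P$ be $t$-torsion-free. An \emph{admissible} blow-up of $\Spec P$ is the blow-up of a finitely generated ideal containing a power of $t$. If the ideal is $(a,b)$, we call the two standard charts an \emph{elementary cover}. Together with their intersection and $\Spec P$, they form an \emph{elementary square}. For $(a,b)=P$, this is the open cover by $D(a)$ and $D(b)$.

If $\Spec R$ is an affine open of an admissible blow-up of $\Spec P$, then $R^h[1/t]$ is ind-\'etale over $P^h[1/t]$. So $(R,t)$ is $e$-regular if $(P,t)$ is. The next lemma is a form of Tate's reduction to Laurent covers.

\begin{lem}\label{lem:tate}
Every open cover of an admissible blow-up of $\Spec P$ is refined by a finite iteration of elementary covers of $\Spec P$.

Let $T$ be a presheaf of spectra on affine $P$-schemes with $T(\emptyset)=0$, and let $T'$ be its Zariski sheafification. Assume that $T$ is cartesian on the elementary squares of all affine opens of admissible blow-ups. Then $T(P)\simeq T'(Y)$ for a cofinal family of admissible blow-ups $Y$.
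\end{lem}
\begin{proof}
An open cover of an affine scheme is refined by opens $D(a_1),\dots,D(a_k)$ with $\sum a_i$ a unit. Using the cover by $D(a_1)$ and $D(a_2+\dots+a_k)$, and induction on $k$, we refine it by an iteration of elementary open covers. Thus $T$ is a Zariski sheaf on the affine opens of each admissible blow-up (cf.\ \cite[Thm.~3.2.5]{AHW}), and it agrees with $T'$ on them.

The blow-up of $(t^m,a_1,\dots,a_k)$ is dominated by the admissible blow-up obtained by blowing up the ideals $(t^m,a_1,\dots,a_i)$ successively. Locally on its target, each step blows up an ideal with two generators. Both assertions follow.
\end{proof}

Let $O$ be a local ring of the limit of all admissible blow-ups, with $t$ not a unit in $O$. In $O$, and hence in $O^h$, every finitely generated ideal containing a power of $t$ is principal. So every element outside $J=\bigcap_mt^mO$ divides a power of $t$. It follows that
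\begin{equation}\label{eq:local}
O[1/t] \text{ is local with maximal ideal } J,\quad\text{and}\quad O/J \text{ is a valuation ring}.
\end{equation}
The same holds with $O^h$ in place of $O$.

\subsection{Finite coefficients}

\begin{prop}\label{prop:mv}
Let $(R,t)$ be $e$-regular and let $n>e$. Then $R'\mapsto M_n(R'^h[1/t])/\ell$ is cartesian on every elementary square of $R$.
\end{prop}
\begin{proof}
We may assume that $R=R^h$. Let the square be defined by $(a,b)$. Put $A=R[1/t]$, and let $A_\bullet$ be the resulting square of ind-\'etale $A$-algebras. These have valuative dimension at most $e$. By Proposition~\ref{prop:val} and (C), it suffices to treat $H_j/\ell$ for $j>e$.

For an $A$-scheme $U$, let $\Theta_j(U)$ be the total fibre of $H_j(U\otimes_AA_\bullet)/\ell$. This is a finitary Zariski sheaf. By (B), it suffices to show that $\Theta_j(A_\fp)=0$ for all primes $\fp$. We use induction on the height $c$ of $\fp$. By induction and (B), $\Theta_j$ vanishes on the punctured spectrum of $A_\fp$. So (E) gives $\Theta_j(A_\fp)\simeq\Theta_{j-c}(F)$, where $F$ is the residue field of $\fp$.

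If $a$ or $b$ vanishes in $F$, the square $F\otimes_AA_\bullet$ consists of $F,F,0,0$, and we are done. Otherwise, let $\overline R$ be the image of $R$ in $F$. Henselization commutes with quotients, so $F\otimes_AA_\bullet$ is the square of Theorem~\ref{thm:gal} for $\overline R$ and $f=a/b$. The local rings of $\overline R[1/t]=A/\fp$ are noetherian of dimension at most $e-c$. By Abhyankar's inequality, a valuation ring of $F$ containing $A/\fp$ has rational rank at most $e-c<j-c$. Theorem~\ref{thm:gal} now gives $\Theta_{j-c}(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rig}{\rm(1)}]
Consider the finitary presheaf $T(R)=E(R^h,t)$. For $t$-torsion-free $R$, Lemma~\ref{lem:psi}(3) gives a fibre sequence
\begin{equation}\label{eq:T}
T(R)\to E(R^h[1/t])\to\Psi(R).
\end{equation}
The functor $\Psi$ is cartesian on elementary squares by Lemma~\ref{lem:psi}(1). By Proposition~\ref{prop:mv}, $T$ satisfies the hypothesis of Lemma~\ref{lem:tate}.

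Let $\alpha\in\pi_iT(P)$. Since $P[1/t]$ is ind-smooth, $\alpha$ comes from a $t$-torsion-free $\sO[t]$-algebra $P_0$ of finite type with $P_0[1/t]$ smooth over $\sO$. We shall show that $\varinjlim T'(Y_0)=0$, where $Y_0$ runs through the admissible blow-ups of $\Spec P_0$. Then $\alpha$ dies in some $T'(Y_0)$, hence in $T'(Y)$ for every sufficiently large admissible blow-up $Y$ of $\Spec P$. Lemma~\ref{lem:tate} will give $\alpha=0$.

The colimit is the spectrum of global sections of a sheaf on the spectral space $\varprojlim Y_0$, which has finite dimension. The stalks are the spectra $T(O)$, for the local rings $O$ of the limit. By (B), it suffices to show that they vanish. This is clear if $t$ is a unit in $O$.

Otherwise, put $J=\bigcap_mt^mO^h$, $V=O^h/J$ and $\fp=\sqrt{tV}$. By \eqref{eq:local} and Milnor excision, we have a fibre sequence
\[
E(O^h[1/t],J)\to T(O)\to E(V_\fp,\fp).
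\]
Whether a pair is henselian depends only on the ideal, viewed as a nonunital ring \cite[Tag 09XI]{St}. So $O^h[1/t]$ is a henselian local ring which is ind-smooth over $\sO$, and $V_\fp$ is a henselian valuation ring. By (D), the two outer terms vanish for the slices of $E$. Both rings have valuative dimension at most $\dim P_0$. So the outer terms vanish for $E$ as well, by Proposition~\ref{prop:val}.
\end{proof}

\subsection{Inverting the characteristic}

\begin{proof}[End of the proof of Theorem~\ref{thm:rig}]
We prove (2). By (1), applied to all $\ell\ne p$, the spectrum $M_n(P^h,t)[1/p]$ is rational. By (C), it suffices to show that $T(P)=E(P^h,t)$ is $j$-connective for $E=H_j\otimes\Q$ and $j>e$.

On $\F_p$-algebras, $E$ is a summand of $KH_\Q=K_\Q$, by (C) and \cite[\S9]{TT}. Connective $K$-theory of local $\F_p$-algebras is left Kan extended from essentially smooth local algebras \cite[App.~A]{EHKSY}, on which $E$ is $j$-connective. This gives Soul\'e's vanishing $\pi_iE(O)=0$ for $O$ local and $0\le i<j$. The vanishing extends to $i=-1$ if $O$ is henselian, as $K_{-1}(O)=0$ \cite[Thm.~3.7]{Dr}. It extends to all $i<j$ if $O$ is a valuation ring, as $K(O)$ is then connective \cite{KM}.

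Let $(R,t)$ be any $e$-regular pair. By Milnor excision, $T(R)$ is a summand of the value of $E$ on the henselian local ring $\F_p\oplus tR^h$. So $\pi_iT(R)=0$ for $-1\le i<j$. The spectrum $E(R^h[1/t])$ is $1$-connective by Proposition~\ref{prop:val}. Hence \eqref{eq:T} gives $\pi_i\Psi(R)\cong\pi_{i-1}T(R)$ for $i\le0$, and this group vanishes for $i=0$.

We show by descending induction on $i\le 0$ that $\pi_i\Psi$ vanishes on all $e$-regular pairs. Assume this for $i+1$. Then restriction to an elementary cover is injective on $\pi_i\Psi$. Let $O$ be a local ring of the limit of the admissible blow-ups of $\Spec R$. If $t$ is a unit in $O$, then $\Psi(O)=0$. Otherwise, $\Psi(O)=\Psi(V)$ for a valuation ring $V$, by \eqref{eq:local} and Lemma~\ref{lem:psi}(2), and this is $j$-connective by \eqref{eq:glue}. So a class in $\pi_i\Psi(R)$ vanishes locally on some admissible blow-up. By the first part of Lemma~\ref{lem:tate}, it is zero. This proves (2).

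The last assertion of the theorem follows from (1), (2), \eqref{eq:T} and Proposition~\ref{prop:val}.
\end{proof}

\section{Slice spectral sequence in finite Krull dimension}\label{sec:ss}

\subsection{Reduction to regular pairs}
In this subsection, $R$ is a domain containing $\sO$, and $t\ne0$ lies in the Jacobson radical of $R$. We put $A=R[1/t]$ and assume that $\dim A\le e$. The induction on boundaries in the next proof is borrowed from Coquand--Lombardi \cite{CL}.

\begin{lem}\label{lem:gp}
Let $\fp\subset\sO[X_1,\dots,X_N]$ be a prime of height greater than $e$. The set of $x\in R^N$ such that the elements $g(x)$, for $g\in\fp$, generate the unit ideal of $A$ is $t$-adically dense.
\end{lem}
\begin{proof}
Put $\sO'=\sO/(\fp\cap\sO)$ and $Z=\Spec(A\otimes_\sO\sO')$. Let $c$ be the height of the image of $\fp$ in $\sO'[X_1,\dots,X_N]$. As $A$ is a domain containing $\sO$, we have $\dim Z<c$.

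If $c>0$, choose $g_c\in\fp$ whose image over $\sO'$ is primitive. Make Nagata's change of variables $X_i\mapsto X_i+X_c^{D^i}$ for $i\ne c$, with $D\gg0$. Then, over each residue field of $\sO'$, the leading coefficient of $g_c$ in $X_c$ is a nonzero constant. Eliminating $X_c$ from $\fp$ lowers the height by one, and we can repeat the process. We get $g_1,\dots,g_c\in\fp$ such that $g_i$ does not involve $X_{i+1},\dots,X_c$, and the coefficients of $g_i$ as a polynomial in $X_i$ have no common zero over $\sO'$. The changes of variables are homeomorphisms of $R^N$.

Fix $x\in R^N$. Substitute $X_i=x_i+T_i$ for $i\le c$, and $X_i=x_i$ for $i>c$. It now suffices to prove the following.

\smallskip
\emph{Let $Z\subset\Spec A$ be closed with $\dim Z<c$. For $1\le i\le c$, let $g_i\in R[T_1,\dots,T_i]$ be a polynomial whose coefficients in $T_i$ have no common zero over $Z$. Then there are arbitrarily small $r\in R^c$ such that $g_1(r),\dots,g_c(r)$ have no common zero on $Z$.}

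\smallskip
We use induction on $c$. If $c=0$, then $Z$ is empty. Otherwise, write $g_1=\sum a_kT_1^k$, and let $Z'$ be the union of the boundaries in $Z$ of the sets $V(a_k)\cap Z$. It contains no generic point of $Z$, so $\dim Z'<c-1$. By induction, there are small $r_2,\dots,r_c$ such that the elements $b_i=g_i(0,r_2,\dots,r_i)$, for $i\ge2$, have no common zero on $Z'$. We claim that $r_1=t^\nu$ works for $\nu\gg0$.

Let $\Sigma$ be the compact space of multiplicative ultrametric seminorms on $A$ with $|R|\le1$, with $|t|=1/2$, and with kernel in $Z$. Every prime $\fq\in Z$ is contained in the kernel of a point of $\Sigma$. Indeed, $t$ is a nonzero nonunit in the image of $R$ in $A/\fq$, hence in some valuation ring containing this image. It therefore suffices to exclude common zeros on $\Sigma$.

By compactness, there is an integer $m$ such that no point of
\[
\Sigma_m=\{\sigma\in\Sigma: |b_i|_\sigma\le2^{-m}\text{ for all } i\ge2\}
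\]
has its kernel in $Z'$. For $\nu\ge m$, the elements $g_i(r)$ with $i\ge2$ have no common zero outside $\Sigma_m$. On the compact set $\Sigma_m$, the zero locus of each $a_k$ is open, so the nonzero values of $|a_k|$ are bounded below. For $\nu\gg0$, the first nonzero term of $\sum a_kt^{k\nu}$ thus dominates at every point of $\Sigma_m$. So $g_1(r)$ has no zero on $\Sigma_m$.
\end{proof}

\begin{prop}\label{prop:approx}
If $R$ is countable, there is an $e$-regular pair $(P,s)$ with $\Psi_E(P,s)\simeq\Psi_E(R,t)$ for all $E$.
\end{prop}
\begin{proof}
Let $\widehat R$ be the $t$-adic completion of $R$. Consider the following conditions on a sequence $x=(x_1,x_2,\dots)$ in $\widehat R$.
\begin{enumerate}
\item For a given $N$ and a given prime $\fp\subset\sO[X_1,\dots,X_N]$ of height greater than $e$, the ideal of $\widehat R$ generated by $\fp(x)$ contains a power of $t$.
\item A given residue class modulo $t^2$ contains a term of $x$.
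\end{enumerate}
There are countably many such conditions. Each is open in the product topology, and each is dense; for (1) this is Lemma~\ref{lem:gp}. By Baire's theorem, some $x$ satisfies all of them.

Let $s$ be a variable $X_i$ with $x_i\equiv t$ modulo $t^2$. Put $A_0=\sO[X_1,X_2,\dots][1/s]$, and let $P$ be the preimage of $\widehat R$ under the map $A_0\to\widehat R[1/t]$ given by evaluation at $x$. Then $P[1/s]=A_0$ is ind-smooth over $\sO$, and $P/s\cong\widehat R/t$ by (2). Lemma~\ref{lem:psi}(3) gives $\Psi(P,s)\simeq\Psi(\widehat R,t)\simeq\Psi(R,t)$.

Let $\fp$ be as in (1). Since $P/s^m\cong\widehat R/t^m$ for all $m$, the ideal $\fp P$ contains an element of $s^m(1+sP)$ for some $m$. So it generates the unit ideal of $P^h[1/s]$.

Now let $\fq\subset A_0$ be the contraction of a prime of $P^h[1/s]$. We have just seen that its contractions $\fq_N\subset\sO[X_1,\dots,X_N]$ have height at most $e$. The heights are nondecreasing in $N$, hence eventually constant, and from then on $\fq_{N+1}$ is generated by $\fq_N$. So $(A_0)_\fq$ is a colimit of regular local rings of dimension at most $e$, along flat maps under which the maximal ideal generates the maximal ideal. Such a colimit is noetherian \cite[$0_{\rm III}$.10.3.1.3]{EGA}, and regular of the same dimension. The same then holds for the local rings of the ind-\'etale $A_0$-algebra $P^h[1/s]$.
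\end{proof}

\subsection{The vanishing theorem}

\begin{thm}\label{thm:conn}
Let $\dim X\le d\le n$. Let $E=M_n/\ell$ with $\ell$ invertible on $X$, or $E=M_n[1/p]$ with $X$ an $\F_p$-scheme. Then $E(X)$ is $(n-d)$-connective.
\end{thm}
\begin{proof}
We have $\dim\sO_{X,x}+\dim\overline{\{x\}}\le d$ for all $x\in X$. By (B), it suffices to treat affine schemes $X=\Spec R$, for all $d$. We use induction on $d$.

By \cite{CL}, $\dim R\le d$ if and only if for all $a_0,\dots,a_d\in R$ there are $b_i\in R$ and $m_i\ge0$ with
\[
a_0^{m_0}\bigl(\cdots(a_d^{m_d}(1+b_da_d)+\cdots)+b_0a_0\bigr)=0.
\]
So $R$ is a filtered union of countable subrings of dimension at most $d$, and we may assume that $R$ is countable. Suppose that $0\neq\alpha\in\pi_iE(R)$ with $i<n-d$. Since $E$ is finitary, Zorn's lemma lets us assume that $\alpha$ dies in every proper quotient of $R$. Then $R$ is reduced.

We claim that $R$ is a domain. Otherwise, let $a\ne0$ be a zero-divisor. The ideals $aR$ and $\mathrm{Ann}(a)$ are nonzero and have zero intersection. Their sum $I$ lies in no minimal prime, so $\dim R/I<d$. By Milnor excision, $\alpha$ comes from $\pi_{i+1}E(R/I)$. This group vanishes by induction (for $d=0$, the ring $R/I$ is zero). This proves the claim.

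The class $\alpha$ dies in the fraction field of $R$ by Proposition~\ref{prop:val}. So it dies in $R[1/t]$ for some nonunit $t\ne0$. It also dies in $R/t$. By \eqref{eq:glue}, it comes from $\pi_{i+1}\Psi(R,t)$. By Lemma~\ref{lem:psi}(3), this group is unchanged if we localize $R$ at $1+tR$, and after doing so we have $\dim R[1/t]\le d-1$. Proposition~\ref{prop:approx} and Theorem~\ref{thm:rig}, with $e=d-1$, show that $\Psi(R,t)$ is $(n-d+1)$-connective. Hence $\alpha=0$, a contradiction.
\end{proof}

\subsection{The slice spectral sequence for $\MGL$}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:van}]
By (C), the tower $G_s=M_n^s(X)\wedge S\Lambda$ gives the spectral sequence \eqref{eq:ss}, with $E_2^{a,b}=\pi_{2n-a-b}(G_{-b}/G_{1-b})$. The filtration is exhaustive because $M_n^0=M_n$.

Suppose first that $\Lambda$ is torsion, or that $X$ is an $\F_p$-scheme. In the first case, $\Lambda$ is a union of finite groups whose orders are invertible on $X$. In the second, $\Lambda$ is a $\Z[1/p]$-module. So Theorem~\ref{thm:conn} and (C) show that
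\begin{equation}\label{eq:G}
G_s \text{ is } (n+s-d)\text{-connective for } n+s\ge d.
\end{equation}
This is Theorem~\ref{thm:main}(2). Theorem~\ref{thm:van} follows from \eqref{eq:G} for $s=0,1$ and the cofibre sequence $G_1\to G_0\to H_n(X)\wedge S\Lambda$.

In general, the cofibre of $G_s\to G_s\otimes\Q$ is a filtered colimit of spectra $G_s/N$ with $N$ invertible on $X$. It therefore satisfies the bound \eqref{eq:G}. For $n+s\ge\max(d,\,d+i+2)$, the rational splitting in (C) gives
\begin{equation}\label{eq:tail}
\pi_iG_s=\pi_iG_s\otimes\Q=\bigoplus_{k\ge s}H^{2(n+k)-i}(X,\Q(n+k))\otimes\Lambda\otimes\bL^{-k}.
\end{equation}
For such $s$, the group $\pi_iG_s$ injects into $\pi_iG_0\otimes\Q$, so it maps isomorphically onto $\Fil^s\pi_iG_0$. Thus the filtration is separated. It is complete if and only if the sum \eqref{eq:tail} has finitely many nonzero terms.

Let $z\in\pi_{i+1}(G_k/G_{k+1})$. Its boundary in $\pi_iG_{k+1}$ is torsion, by the rational splitting. Suppose that $z$ survives long enough for this boundary to lift to $\pi_iG_s$, with $s$ as in \eqref{eq:tail}. The lift maps to zero in $\pi_iG_0\otimes\Q$, so it is zero. Hence $z$ lifts to $\pi_{i+1}G_k$. Moreover, $E_r^{a,b}$ receives no differential for $r>1-b$. This proves Theorem~\ref{thm:main}(1), and (3) follows from the criterion for completeness.

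Finally, let $X$ be perfect. For $j\ge1$, Frobenius acts as zero on $H_j/p=R\Gamma_{cdh}(-,\Omega^j_{\log})[j]$ \cite[Thm.~1.1(5)]{BEM}. So $H_j/p$ vanishes on perfect schemes. Write $X$ as a limit of perfections of schemes of finite type. Proposition~\ref{prop:val} then gives $M_j(X)/p=0$, that is, $M_j(X)=M_j(X)[1/p]$, for $j\ge1$. Hence \eqref{eq:G} holds for all $\Lambda$ if $d\ge1$. If $d=0$, it holds by Proposition~\ref{prop:val}.
\end{proof}

\subsection{The slice spectral sequence for $\KGL$}

\begin{cor}
Let $X$ and $\Lambda$ be as in Theorem~\ref{thm:main}{\rm(2)}. There is a strongly convergent spectral sequence
\[
E_2^{a,b}=H^{a-b}(X,\Lambda(-b))\Rightarrow KH_{-a-b}(X,\Lambda)\cong K_{-a-b}(X,\Lambda),
\]
and $\Fil^sK_i(X,\Lambda)=0$ for $s\ge\max(d,\,d+i+1)$.
\end{cor}
\begin{proof}
By the Hopkins--Morel isomorphism and \cite[\S5]{Sp1}, $f_0\KGL$ is the quotient of $\MGL$ by a sequence of generators of $\bL$. As in (C), the slice tower of $\KGL$ commutes with pull-back. So $f_s\KGL=\Sigma^{2s,s}f_0\KGL$ is built by colimits from the spectra $M_a$ with $a\ge s$, and Theorem~\ref{thm:conn} applies. The comparison of $K$ with $KH$ is \cite[Thms.~9.5, 9.6]{TT}.
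\end{proof}

\section{Failure of strong convergence in characteristic zero}

We now prove Theorem~\ref{thm:ex}. We start with a cycle which has a Hodge-theoretic obstruction to deforming in a family. We then shrink the generic fibre to a point in such a way that the obstruction survives. Fix $j\ge1$.

\subsection{The construction}
Let $\sE\to S$ be a non-isotrivial family of elliptic curves over a neighbourhood $S$ of $0$ in $\Spec\C[t]$. Let $Y\to S$ be the $j$-th fibre power of $\sE\times\sE_0$. After shrinking $S$, we fix a nowhere vanishing section $\omega$ of the canonical bundle $\omega_Y$ of the total space. A subscript $0$ denotes the fibre over $t=0$. Let $\xi\in\mathrm{CH}^j(Y_0)$ be the product of the $j$ diagonals.

Over a small disc, the Betti class of $\xi$ extends to a flat section, which maps to a holomorphic section of the line bundle with fibres $H^{2j}(Y_z,\sO)$. This section is not identically zero. By the K\"unneth formula, it suffices to see this for $j=1$. There, its vanishing at $z$ would give an isomorphism of Hodge structures $H^1(\sE_z,\Z)\cong H^1(\sE_0,\Z)$. We may therefore fix $c\ge1$ such that
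\begin{equation}\label{eq:obs}
\text{the image of } \xi \text{ under } H^{2j}(Y_0,\C)\to H^{2j}(Y_0,\sO_Y/t^c) \text{ is nonzero}.
\end{equation}

Put $F=\C(Y)$. For a prime divisor $D$ on a smooth variety $Y'$ with a proper birational map to $Y$, let $a(D)=1+\mathrm{ord}_D(K_{Y'/Y})$ be its log discrepancy. Let $\Sigma$ be the set of valuations $\mathrm{ord}_D$ with $a(D)<(c+1)\,\mathrm{ord}_D(t)$. It contains $\mathrm{ord}_{Y_0}$. We define
\[
R=\{g\in F: v(g)\ge0\text{ for all } v\in\Sigma\}.
\]
For $g\in F^\times$, the ratio $|\mathrm{ord}_D(g)|/a(D)$ is bounded independently of $D$, because the divisors of zeros and poles of $g$ have positive log canonical thresholds. Hence $R[1/t]=F$. Also, $t$ is not a unit of $R$, and $1+tR\subset R^\times$. So $\C+tR$ is a local domain with maximal ideal $tR$. Each of its nonzero ideals contains a power of $tR$, so it has dimension one.

\begin{prop}\label{prop:ex}
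We have $\pi_{-1}H_j(R,t)\otimes\Q\ne0$.
\end{prop}
\begin{proof}
Let $X'$ be the closure of $\Spec F$ in $Y\times_S\Spec R$. By Lemma~\ref{lem:psi}(1), $H_j(R,t)\simeq H_j(X',t)$. If the proposition is false, the pull-back of $\xi$ to $X'_0$ lifts to $H^{2j}(X',\Q(j))$. By continuity, the same is true with $R$ replaced by a finitely generated $\sO(S)$-subalgebra with fraction field $F$.

Resolving singularities, we obtain a projective birational map $\pi\colon\wt Y\to Y$ with $\wt Y$ smooth, an open subset $U\subset\wt Y$, and a class $\eta\in\mathrm{CH}^j(\wt Y)_\Q$, such that:
\begin{enumerate}
\item every $v\in\Sigma$ has its centre in $U$;
\item $\xi$ and $\eta$ have the same image in $H^{2j}(U_0,\Q(j))$;
\item the support of $\wt Y_0+K_{\wt Y/Y}$ has simple normal crossings.
\end{enumerate}
Put $Z=\wt Y_0\setminus U_0$. Let $D$ be a component of $\wt Y_0$ through a closed point $z\in Z$. We claim that $a(D)\ge(c+1)\,\mathrm{ord}_D(t)$. Choose coordinates at $z$ adapted to (3), with the first one defining $D$. The monomial valuation with weights $(N,1,\dots,1)$ is of the form $\mathrm{ord}_{D_N}$, and
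\[
a(D_N)=Na(D)+O(1),\qquad\mathrm{ord}_{D_N}(t)=N\,\mathrm{ord}_D(t)+O(1).
\]
Its centre is $z$, so it does not lie in $\Sigma$. Letting $N\to\infty$ proves the claim.

The claim gives $\mathrm{ord}_D(\pi^*\omega)\ge c\,\mathrm{ord}_D(t)$. Hence the map of analytic sheaves
\[
\C\to\sO_{\wt Y}/t^c\xrightarrow{\ \pi^*\omega\ }\omega_{\wt Y}/t^c
\]
on $\wt Y_0$ is zero near $Z$. Let $\rho$ be the induced map on $H^{2j}$. By (2), the difference of the Betti classes of $\xi$ and $\eta$ on $\wt Y_0$ is supported in $Z$. So $\rho(\xi)=\rho(\eta)$.

The class $\eta$ extends to a smooth projective compactification of $\wt Y$, where it has Hodge type $(j,j)$ with $j\ge1$. It thus maps to zero in $H^{2j}(\sO)$, and $\rho(\eta)=0$. On the other hand, $R\pi_*\omega_{\wt Y}=\omega_Y$ by the Grauert--Riemenschneider theorem. So $\pi^*$ identifies $H^{2j}(Y_0,\omega_Y/t^c)$ with the target of $\rho$, and $\rho(\xi)\ne0$ by \eqref{eq:obs}. This is a contradiction.
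\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}
Let $I_j$ be the ideal $tR$ constructed above for the integer $j$. Put
\[
X=\Spec\Bigl(\C\oplus\bigoplus_{j\ge1}I_j\Bigr),\qquad I_jI_k=0\ \text{ for } j\ne k.
\]
This scheme is reduced and local. Its irreducible components are the one-dimensional schemes $\Spec(\C+I_j)$, and each of them is a retract of $X$. By Milnor excision, $H_j(\C+I_j)\simeq H_j(\C)\oplus H_j(R,t)$. So Proposition~\ref{prop:ex} gives $H^{2j+1}(X,\Q(j))\ne0$ for every $j\ge1$. The last assertion follows from parts (2) and (3) of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{EHKSY}

\bibitem[AHW]{AHW} A. Asok, M. Hoyois, M. Wendt, \emph{Affine representability results in $\A^1$-homotopy theory, I}, Duke Math. J. 166 (2017).

\bibitem[AGV]{AGV} J. Ayoub, M. Gallauer, A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022).

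\bibitem[BEM]{BEM} T. Bachmann, E. Elmanto, M. Morrow, \emph{$\A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem[BH]{BH} T. Bachmann, M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[Bo]{Bo} J. M. Boardman, \emph{Conditionally convergent spectral sequences}, Contemp. Math. 239 (1999).

\bibitem[BK]{BK} T. Bouis, A. Kundu, \emph{$\A^1$-connectivity of motivic spaces}, arXiv:2512.10712.

\bibitem[Ci]{Ci} D.-C. Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem[CM]{CM} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).

\bibitem[CL]{CL} T. Coquand, H. Lombardi, \emph{A short proof for the Krull dimension of a polynomial ring}, Amer. Math. Monthly 112 (2005).

\bibitem[Dr]{Dr} V. Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The unity of mathematics, Progr. Math. 244 (2006).

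\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III}, Publ. Math. IH\'ES 11 (1961).

\bibitem[EHIK]{EHIK} E. Elmanto, M. Hoyois, R. Iwasa, S. Kelly, \emph{Milnor excision for motivic spectra}, J. Reine Angew. Math. 779 (2021).

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).

\bibitem[Fu]{Fu} K. Fujiwara, \emph{Theory of tubular neighborhood in \'etale topology}, Duke Math. J. 80 (1995).

\bibitem[Ga]{Ga} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).

\bibitem[Ge]{Ge} T. Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. 248 (2004).

\bibitem[HHK]{HHK} D. Harbater, J. Hartmann, D. Krashen, \emph{Local-global principles for Galois cohomology}, Comment. Math. Helv. 89 (2014).

\bibitem[Ho]{Ho} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

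\bibitem[KM]{KM} S. Kelly, M. Morrow, \emph{$K$-theory of valuation rings}, Compos. Math. 157 (2021).

\bibitem[KP]{KP} A. Krishna, P. Pelaez, \emph{The slice spectral sequence for singular schemes and applications}, arXiv:1606.05810.

\bibitem[NS\O]{NSO} N. Naumann, M. Spitzweck, P. A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. 14 (2009).

\bibitem[Ri]{Ri} J. Riou, \emph{Algebraic $K$-theory, $\A^1$-homotopy and Riemann--Roch theorems}, J. Topol. 3 (2010).

\bibitem[SV]{SV} R. Sharifi, A. Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compos. Math. 160 (2024).

\bibitem[Sp1]{Sp1} M. Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).

\bibitem[Sp2]{Sp2} M. Spitzweck, \emph{A commutative $\mathbb P^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

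\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[TT]{TT} R. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in The Grothendieck Festschrift III, Progr. Math. 88 (1990).

\bibitem[V1]{V1} V. Voevodsky, \emph{Open problems in the motivic stable homotopy theory, I}, in Motives, polylogarithms and Hodge theory, Int. Press (2002).

\bibitem[V2]{V2} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\end{thebibliography}
\end{document}
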